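\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{nota}[thm]{Notation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\kt}{\tilde{\kappa}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dia}{\hfill$\diamond$}

\begin{document}

\title[Sharp Condition Number Estimates]{Sharp Probabilistic Condition Number Estimates for Real Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the real condition number of a random polynomial system under the sub-Gaussian and small ball assumptions of Erg\"ur, Paouris, and Rojas. For $n-1$ equations of degree $d$ in $n$ variables, we reduce the degree factor in their estimate from $(d^2\log (ed))^{2n-3}$ to $d^{n-1}$, and the exponent of the distribution parameter from $2n-2$ to $2$, up to logarithms. We show that the worst-case tail has order exactly $\sqrt{\log t/t}$, and that our dependence on $d$ is optimal. The upper bound extends to over-determined systems, where we show that its decay exponent is optimal. For square systems, a two-dimensional small ball assumption restores the Gaussian decay rate, up to logarithms.
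\end{abstract}

\maketitle

\section{Introduction}
A numerical algorithm that counts or approximates the real roots of a polynomial system must work harder as the system approaches one with a multiple root. The {\em condition number} measures this difficulty, and it controls both the precision and the running time of such algorithms (see \cite{cond}). It is unbounded, so one asks how large it is for a random input, and how much the answer depends on the distribution.

We use Cucker's condition number \cite{cucker}, as extended to over-determined systems in \cite{EPR1}. Throughout, $|\cdot|$ is the Euclidean or Hermitian norm.

\begin{dfn}
Let $n\geq 2$, $m\geq n-1$, and $d=d_1\geq\cdots\geq d_m\geq 1$. Set
\[ N_i:=\tbinom{n+d_i-1}{d_i},\qquad N:=N_1+\cdots+N_m,\qquad k:=m-n+2. \]
Let $P=(p_1,\ldots,p_m)$, where $p_i(x)=\sum_{|\alpha|=d_i}c_{i,\alpha}\binom{d_i}{\alpha}^{1/2}x^\alpha$ has coefficient vector $C_i=(c_{i,\alpha})\in\R^{N_i}$. The {\em Weyl--Bombieri norms} are $\|p_i\|_W:=|C_i|$ and $\|P\|_W:=(\sum_i|C_i|^2)^{1/2}$. With $\Delta:=\mathrm{diag}(\sqrt{d_1},\ldots,\sqrt{d_m})$, put
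\[ L(P):=\min_{x,y\in S^{n-1},\; x\perp y}\sqrt{|P(x)|^2+|\Delta^{-1}DP(x)y|^2},\qquad \kt(P):=\frac{\|P\|_W}{L(P)}. \]
We call $P$ {\em square} if $m=n-1$, that is, if $k=1$. \dia
\end{dfn}

For square systems, $L(P)$ is the distance from $P$ to the set of systems with a multiple real root \cite{M2}.

\subsection{From Gaussian to General Coefficients}
For square systems with independent standard Gaussian $c_{i,\alpha}$ and $n\geq3$, Cucker, Krick, Malajovich, and Wschebor \cite{M3} proved
\begin{equation}\label{eq:gauss}
\Prob(\kt(P)\geq tM')\leq \frac{\sqrt{1+\log(tM')}}{t},\qquad M'=1+8d^2\sqrt{(n-1)^5N\,d_1\cdots d_{n-1}},
\end{equation}
for $t$ above an explicit threshold. Erg\"ur, Paouris, and Rojas \cite{EPR1} introduced the much wider model given by the first three assumptions below. We will need the fourth for one result only.

\begin{nota}
The vectors $C_1,\ldots,C_m$ are always independent, but the coordinates of each may be dependent. The following conditions refer to all $i$, all orthonormal $\theta,\theta'\in\R^{N_i}$, and all $s,s'>0$.
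\begin{enumerate}
\item (Centering) $\E\langle C_i,\theta\rangle=0$.
\item (Sub-Gaussian) $\Prob(|\langle C_i,\theta\rangle|\geq s)\leq 2e^{-s^2/K^2}$.
\item (Small Ball) $\Prob(|\langle C_i,\theta\rangle|\leq s)\leq c_0s$.
\item (Planar Small Ball) $\Prob(|\langle C_i,\theta\rangle|\leq s,\ |\langle C_i,\theta'\rangle|\leq s')\leq c_0^2ss'$.
\end{enumerate}
We set $\Lambda:=\log(12Kc_0)$. Until Section \ref{sub:lower}, the letter $C$ denotes absolute constants, which may change from line to line. \dia
\end{nota}

\begin{thm}\label{thm:EPR}\cite[Thm.\ 3.9]{EPR1}
Assume (1)--(3) and set
\[ M:=\sqrt{N/m}\,\Big((CKc_0)^m(3d^2\log(ed))^{n-\frac32}\sqrt n\Big)^{\frac{1}{k-1/2}}\max\{d^6,n/d^2\}. \]
Then $\Prob(\kt(P)\geq tM)\leq 3t^{-(k-1/2)}$ on an initial range of $t\geq1$. Beyond that range the bound acquires logarithmic factors, eventually of order $(\log t)^{m/2}$.
\end{thm}

For square systems with $n\geq3$ and $d\geq2$, the last factor of $M$ is dropped in \cite{EPR1}. This leaves $M=\sqrt{N}\,C^n(Kc_0)^{2n-2}(d^2\log(ed))^{2n-3}$. The sequel \cite{EPR2} treats structured and smoothed models, with the same exponent $1/2$ and a similar $M$. Independent coefficients with bounded densities are studied in \cite{CET,thesis}, using anti-concentration in higher dimensions that (1)--(3) do not provide. Nguyen \cite{Ng} studied a related quantity for independent coefficients.

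Theorem \ref{thm:EPR} is far weaker than \eqref{eq:gauss}, and \cite{EPR1} leaves the true decay rate open. We determine how much of this gap is real. Our main results are Theorems \ref{thm:main}, \ref{thm:planar}, and \ref{thm:lower} below. For square systems the upper bounds simplify as follows.

\begin{cor}\label{cor:square}
Let $P$ be square and satisfy the Sub-Gaussian and Small Ball assumptions. Set $T:=C^n(Kc_0)^2\Lambda^{n-2}d^{n-1}$. Then for all $t\geq1$:
\begin{enumerate}
\item $\Prob(\kt(P)\geq t\sqrt N)\leq\sqrt{T\log(et)/t}$.
\item $\E\log\kt(P)\leq\log(T\sqrt N)+\log\log(eT)+C$.
\item If the Planar Small Ball assumption also holds, then
\[ \Prob(\kt(P)\geq t\sqrt N)\leq C^n(Kc_0)^2\,\frac{d_1}{d_m}\sqrt{\Lambda^{n-2}d_1\cdots d_m}\ \frac{\log(et)}{t}. \]
\end{enumerate}
\end{cor}

No Centering is needed. For general $m$, Theorem \ref{thm:main} makes the following changes to Theorem \ref{thm:EPR}:
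\begin{itemize}
\item $(d^2\log(ed))^{n-3/2}$ becomes $d^{(n-1)/2}$, and $\max\{d^6,n/d^2\}$ disappears;
\item $(Kc_0)^m$ becomes $(Kc_0)^k\Lambda^{(n-2)/2}$;
\item $(\log t)^{m/2}$ becomes $(\log t)^{k/2}$.
\end{itemize}

The Planar Small Ball assumption holds for independent coordinates with bounded densities, by \cite[Thm.\ 1.1]{RV}. It also holds for isotropic log-concave vectors, whose planar marginals are again isotropic and log-concave. So for such sub-Gaussian inputs, Assertion (3) recovers the square root of the B\'ezout number and the nearly $1/t$ decay of \eqref{eq:gauss}, at the price of a factor exponential in $n$. Without this assumption neither feature survives.

\begin{cor}\label{cor:sharp}
Fix $n,d\geq2$. Among square systems with all degrees equal to $d$ that satisfy (1)--(3) with $K=4$ and $c_0=2$, the supremum of $\Prob(\kt(P)\geq t)$ has order exactly $\sqrt{\log t/t}$ as $t\to\infty$.
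\end{cor}

Theorem \ref{thm:lower} also shows that the factor $d^{(n-1)/2}$ is optimal, and that the exponent $k-\frac12$ is optimal for every $m$. For over-determined systems with $n\geq3$ we do not determine the exact power of $\log t$.

As in \cite{EPR1}, which builds on \cite{Ng}, we show that an ill-conditioned system is small along an arc and then average over space. The difference is that we average over a thin {\em complex} neighborhood of the sphere. There Lelong's inequality replaces the derivative bounds that cause the losses in Theorem \ref{thm:EPR}. We also use the fact, familiar from the study of random complex zeros \cite{SZ,Bay}, that independence turns expected intersections into Monge--Amp\`ere measures of expected potentials.

\section{Technical Background}\label{sec:back}
Write $z\cdot z'=\sum_jz_jz_j'$ on $\C^n$, and let
\[ X:=\{z\in\C^n\;|\;z\cdot z=1\},\qquad \|P\|_\C:=\sup_{z\in\C^n,\,|z|\leq1}|P(z)|. \]
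For $z\in X$ the vectors $\re z$ and $\im z$ are orthogonal, of lengths $\cosh\tau$ and $\sinh\tau$ for some $\tau=\tau(z)\geq0$. This is the Grauert tube function of the sphere \cite{GS}. It is continuous, and smooth off $S^{n-1}=\{\tau=0\}$. It is plurisubharmonic (psh), because
\[ e^{\tau(z)}=|\re z|+|\im z|=\max|z\cdot(u-iv)|, \]
the maximum being over orthonormal pairs $u,v\in\R^n$. Put $\psi:=\log|z|$. Since $|z|^2=\cosh2\tau$,
\begin{equation}\label{eq:tau}
\psi\leq\tau^2,\qquad \tau\leq\psi+1,\qquad \tau\leq|\im z|\qquad\text{on }X.
\end{equation}

Let $dd^c:=\frac i\pi\partial\bar\partial$ and $\omega:=\frac12dd^c|z|^2$. We use the following standard facts \cite[Ch.\ I \S5, Ch.\ III \S\S1, 5]{De}.
\begin{itemize}
\item A top-degree wedge product of semipositive $(1,1)$-forms is nonnegative, and is monotone in each factor.
\item The {\em regularized maximum} of two smooth psh functions is smooth and psh. It equals their maximum wherever they differ by more than a prescribed positive amount.
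\item (Lelong's inequality) If $Z$ is a closed $l$-dimensional complex submanifold of a complex Euclidean space and $0\in Z$, then $\int_{Z\cap\{|\zeta|<R\}}(\frac12dd^c|\zeta|^2)^l\geq R^{2l}$.
\end{itemize}
Also $\int_X(dd^c\psi)^{n-1}=2$. Indeed, $dd^c\psi$ is the pullback of the Fubini--Study form, and $X$ is a double cover of the complement of a quadric in $\mathbb P^{n-1}_\C$.

Our first lemma is an estimate of Chern--Levine--Nirenberg type, proved by the usual comparison of total masses. It is the source of the square roots of the degrees.

\begin{lem}\label{lem:mass}
Let $r>0$, $A_i\geq0$, and $D_i>0$. Let $u_1,\ldots,u_{n-1}$ be smooth psh functions on $X$ with $0\leq u_i\leq A_i+D_i\tau^2$ on $\{\tau\leq2r+\sqrt{A_i/D_i}\}$. Then
\[ \int_{\{\tau<r\}}dd^cu_1\wedge\cdots\wedge dd^cu_{n-1}\leq2\prod_{i=1}^{n-1}6\left(\sqrt{A_iD_i}+D_ir\right). \]
\end{lem}

\begin{proof}
Fix $r'<r$. Put $\delta_i:=r+\sqrt{A_i/D_i}$ and $b_i:=6D_i\delta_i$. On $\{\tau\leq r'\}$ we have $b_i(\tau-r)<0\leq u_i$. On $\{\tau=r+\delta_i\}$ we have
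\[ u_i\leq A_i+4D_i\delta_i^2\leq5D_i\delta_i^2<b_i(\tau-r). \]
Take a regularized maximum of $u_i$ and $b_i(\tau-r)$ on $\{\tau<r+\delta_i\}$, and extend it by $b_i(\tau-r)$. The result is a smooth psh function on $X$. It equals $u_i$ on $\{\tau\leq r'\}$ and is at most $b_i\psi+O(1)$.

Now fix $b_i'>b_i$, and take a regularized maximum of this function with $b_i'\psi-\beta$, for a large constant $\beta$. We obtain a smooth psh function $v_i$ that equals $u_i$ on $\{\tau\leq r'\}$ and equals $b_i'\psi-\beta$ outside a compact set. Stokes' Theorem, applied to one factor at a time, gives
\[ \int_{\{\tau<r'\}}\bigwedge_idd^cu_i\leq\int_X\bigwedge_idd^cv_i=\prod_ib_i'\int_X(dd^c\psi)^{n-1}=2\prod_ib_i'. \]
Let $b_i'\to b_i$ and $r'\to r$.
\end{proof}

Given $\eps\in(0,1]$, define
\[ w_i:=e^{-2|p_i|^2/\eps^2},\qquad \alpha_i:=\frac{dd^c|p_i|^2}{2\eps^2},\qquad \alpha_I:=\bigwedge_{i\in I}\alpha_i. \]
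Each $\alpha_i$ is semipositive of rank at most one, so $\alpha_i\wedge\alpha_i=0$.

\begin{lem}\label{lem:lelong}
Let $Z\subseteq\C^n$ be a closed complex submanifold of dimension $l\leq m$. Let $z_0\in Z$, $r>0$, and $A\subseteq\{1,\ldots,m\}$. If $Q:=(p_i)_{i\in A}$ satisfies $|Q(z_0)|\leq3\eps\sqrt m$, then
\[ 1\leq e^{32m}\sum_{I\subseteq A,\;|I|\leq l}r^{-2(l-|I|)}\int_{Z\cap\{|z-z_0|<r\}}\Big(\prod_{i\in A}w_i\Big)\,\alpha_I\wedge\omega^{l-|I|}. \]
\end{lem}

\begin{proof}
The map $\Phi(z):=\big((Q(z)-Q(z_0))/\eps,\ \sqrt m\,(z-z_0)/r\big)$ embeds $Z$ as a closed submanifold through $0$. Let $U:=Z\cap\{|\Phi|<\sqrt m\}$. Lelong's inequality gives
\[ m^l\leq\int_U\Big(\sum_{i\in A}\alpha_i+\frac m{r^2}\,\omega\Big)^l=\sum_{|I|\leq l}\frac{l!}{(l-|I|)!}\Big(\frac m{r^2}\Big)^{l-|I|}\int_U\alpha_I\wedge\omega^{l-|I|}. \]
Here $l!/(l-|I|)!\leq m^{|I|}$. On $U$ we have $|z-z_0|<r$ and $|Q|<4\eps\sqrt m$, so $\prod_{i\in A}w_i\geq e^{-32m}$.
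\end{proof}

For an ill-conditioned system we can apply this on a whole disc of hyperplane sections. The gain is that at most $n-2$ equations appear in each $\alpha_I$.

\begin{lem}\label{lem:shell}
Let $0<\eps\leq1\leq h$, and set
\[ r:=\tfrac14\sqrt{\eps/(hd)},\qquad \Omega:=\{z\in X\;|\;r/2\leq|\im z|<3r\}. \]
If $L(P)\leq\eps\sqrt m$ and $\|P\|_\C\leq h\sqrt m$, then
\[ 1\leq C^m\sum_{|I|\leq n-2}r^{-2(n-1-|I|)}\int_\Omega w_1\cdots w_m\;\alpha_I\wedge\omega^{n-1-|I|}. \]
\end{lem}

\begin{proof}
Let $x\perp y$ attain $L(P)$. For complex $\theta$ with $|\theta|\leq\rho:=1/(2\sqrt d)$, set
\[ z_\theta:=\sqrt{1-\theta^2}\,x+\theta y\in X,\qquad f(\theta):=P(z_\theta). \]
Since $1\leq|z_\theta|^2\leq1+\frac1{2d}$, homogeneity gives $|f|\leq e^{1/4}h\sqrt m$. Also $|f(0)|\leq\eps\sqrt m$ and $|f'(0)|\leq\eps\sqrt{dm}$. As $r\leq\rho/2$, Cauchy's estimates show that for $|\theta|\leq r$,
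\[ |f(\theta)|\leq\eps\sqrt m+r\eps\sqrt{dm}+2e^{1/4}h\sqrt m\,(r/\rho)^2\leq3\eps\sqrt m. \]

Let $\theta$ range over the disc with center $\frac34ri$ and radius $\frac r4$. Apply Lemma \ref{lem:lelong} to $P$ at the point $z_\theta$ of the smooth $(n-2)$-dimensional section $Z_\theta:=X\cap\{z\cdot y=\theta\}$. The domain of integration lies in $\Omega$. Indeed, on it $|\im z|\geq\im\theta\geq r/2$, and $|\im z|\leq|z-z_\theta|+|z_\theta-x|<3r$.

Now integrate over the disc against $\frac12dd^c|\theta|^2$, which has total mass $r^2/16$. By Fubini's Theorem, the right-hand side becomes a sum of integrals over a subset of $\Omega$, each with the extra factor $\frac12dd^c|z\cdot y|^2$. This factor is at most $\omega$.
\end{proof}

\section{Condition Numbers of Random Systems}
\subsection{Randomness at a Complex Point}
From now on $P$ satisfies the Sub-Gaussian and Small Ball assumptions. Rescaling $P$ changes neither $\kt(P)$ nor $Kc_0$, so {\em we take $K=1$} in all lemmas and proofs before Section \ref{sub:lower}. Taking $s=2$ in the two assumptions gives $c_0\geq\frac14$, and hence $\Lambda>1$. We put
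\[ a_i:=\sqrt{\Lambda d_i},\qquad\text{so that } a_1\geq\cdots\geq a_m\geq1. \]

Write $p_i(z)=C_i\cdot\cX_i(z)$, where $\cX_i(z):=\big(\binom{d_i}\alpha^{1/2}z^\alpha\big)_\alpha$. By the Multinomial Theorem, $|\cX_i(z)|=|z|^{d_i}$ and $\cX_i(z)\cdot\cX_i(z)=(z\cdot z)^{d_i}$.

\begin{lem}\label{lem:point}
For $z\in X$ and $s>0$ we have $\Prob(|p_i(z)|\leq s)\leq c_0s$ and $\E w_i(z)\leq c_0\eps$. Under the Planar Small Ball assumption we also have $\E w_i(z)\leq c_0^2\eps^2/(\sqrt{d_i}\,|\im z|)$.
\end{lem}

\begin{proof}
Since $\cX_i\cdot\cX_i=1$, the vectors $\re\cX_i$ and $\im\cX_i$ are orthogonal, and $|\re\cX_i|\geq1$. Moreover $|\im\cX_i|^2=\frac12(|z|^{2d_i}-1)\geq d_i|\im z|^2$, because $|z|^2=1+2|\im z|^2$. So $\Prob(|p_i(z)|\leq s)$ is at most $c_0s$, and in the planar case it is at most $c_0^2s^2/(\sqrt{d_i}|\im z|)$. Insert these bounds into $\E w_i=\int_0^\infty\Prob(|p_i|\leq s)\,4s\eps^{-2}e^{-2s^2/\eps^2}ds$.
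\end{proof}

\subsection{The Sub-Gaussian Assumption and Norm Bounds}
\begin{lem}\label{lem:norms}
For $u\geq0$, with probability at least $1-2e^{-u}$ we have both
\[ \|P\|_W^2\leq C(N+u)\qquad\text{and}\qquad\|P\|_\C^2\leq C\big(m+n\log(d+1)+u\big). \]
\end{lem}

\begin{proof}
Integrating the tail gives $\E\exp(\langle C_i,\theta\rangle^2/2)\leq3$ for unit $\theta$. A $\frac12$-net of $S^{N_i-1}$ with at most $5^{N_i}$ points then gives $\E\exp(|C_i|^2/8)\leq3\cdot5^{N_i}$. Hence $\E\exp(\|P\|_W^2/8)\leq15^N$.

By convexity, $\E\exp\big(|p_i(z)|^2/(2|z|^{2d_i})\big)\leq3$ for all $z\neq0$. So $\E\exp(|P(z)|^2/16)\leq3^m$ whenever $|z|\leq1+1/d$. The function $\exp(|P|^2/16)$ is subharmonic. Its value at a point of the unit ball is therefore at most its mean over the ball of radius $1/d$ about that point. That mean is at most $(d+1)^{2n}$ times the mean over $\{|z|\leq1+1/d\}$. Thus $\E\exp(\|P\|_\C^2/16)\leq3^m(d+1)^{2n}$. Markov's Inequality finishes the proof.
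\end{proof}

\subsection{The Small Ball Assumption and Lower Bounds on $L(P)$}
In the next estimate the constant $c_0$ enters only through its logarithm, and $\eps$ does not appear in the bound.

\begin{lem}\label{lem:potential}
Let $|I|=j\leq n-1$ and $0<\eps,r\leq1$. Suppose $r\leq d_i^{-1/2}$ for all $i\in I$. Then
\[ \E\int_{X\cap\{|\im z|<3r\}}\Big(\prod_{i\in I}w_i\Big)\,\alpha_I\wedge\omega^{n-1-j}\leq C^nr^{n-1-j}\prod_{i\in I}a_i. \]
\end{lem}

\begin{proof}
Consider the potentials
\[ u_i(z):=\log(ec_0)+\tfrac12\E\log\big(|p_i(z)|^2+\eps^2\big). \]
Since $C_i$ has all moments, we may differentiate under the expectation. So $u_i$ is smooth and
\[ dd^cu_i=\E\big[(1+|p_i|^2/\eps^2)^{-2}\alpha_i\big]\geq\E[w_i\alpha_i]\geq0. \]
By Lemma \ref{lem:point}, $\E\log(c_0|p_i(z)|)\geq\int_0^1\log s\,ds=-1$ on $X$. Also $\E|p_i(z)|^2\leq2|z|^{2d_i}$. Jensen's Inequality and \eqref{eq:tau} now give
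\[ 0\leq u_i\leq\log(\sqrt3ec_0)+d_i\psi\leq\Lambda+d_i\tau^2. \]

By independence, the expectation in the lemma is at most $\int_{\{\tau<3r\}}\bigwedge_{i\in I}dd^cu_i\wedge\omega^{n-1-j}$. On $X$ we have $\omega=dd^c\sinh^2\tau$, where $\sinh^2\tau=\frac12(|z|^2-1)$ is smooth, psh, and at most $C\tau^2$ for $\tau\leq6$. Apply Lemma \ref{lem:mass} with radius $3r$. Each $u_i$ contributes $6(a_i+3rd_i)\leq24a_i$, and each copy of $\omega$ contributes $Cr$.
\end{proof}

We first bound the probability of an approximate common root. This will handle the range in which Lemma \ref{lem:shell} is wasteful.

\begin{lem}\label{lem:least}
For $0<\eps\leq1$,
\[ \Prob\Big(\min_{x\in S^{n-1}}|P(x)|\leq\eps\sqrt m\Big)\leq C^m(c_0\eps)^{k-1}a_1\cdots a_{n-1}. \]
\end{lem}

\begin{proof}
For $0\leq s\leq k-1$ let $b_s:=(c_0\eps)^{k-1-s}a_{s+1}\cdots a_{s+n-1}$, and choose $s$ minimizing $b_s$. It suffices to bound the probability by $C^mb_s$. If $s=k-1$ this is trivial, as $b_s\geq1$. Otherwise $b_{s+1}\geq b_s$, which says that $c_0\eps a_{s+1}\leq a_{s+n}$.

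Apply Lemma \ref{lem:lelong} at a real minimizer of $|P|$, with $Z=X$, $A=\{s+1,\ldots,m\}$, and $r=d_{s+1}^{-1/2}$. Enlarge the domain of integration to $X\cap\{|\im z|<3r\}$ and take expectations. By independence, we may use Lemma \ref{lem:point} for the equations in $A\setminus I$ and Lemma \ref{lem:potential} for those in $I$. There are at most $2^m$ sets $I$, so the probability is at most
\[ C^m\max_{0\leq j\leq n-1}(c_0\eps)^{m-s-j}\,r^{-(n-1-j)}\,a_{s+1}\cdots a_{s+j}. \]
Since $c_0\eps/r\leq c_0\eps a_{s+1}\leq a_{s+n}$, the maximum is attained at $j=n-1$, where it equals $b_s$.
\end{proof}

\begin{lem}\label{lem:L}
Let $0<\eps\leq1\leq h$, and let $\mathcal E$ be the event that $L(P)\leq\eps\sqrt m$ and $\|P\|_\C\leq h\sqrt m$. Then:
\begin{enumerate}
\item $\Prob(\mathcal E)\leq C^m(c_0\eps)^k\sqrt{hd/\eps}\;a_1\cdots a_{n-2}$.
\item If $m=n-1$ and the Planar Small Ball assumption holds, then
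\[ \Prob(\mathcal E)\leq C^nc_0^2\,\eps h\,\frac{d_1}{d_m}\sqrt{\Lambda^{n-2}d_1\cdots d_m}. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ and $\Omega$ be as in Lemma \ref{lem:shell}; neither is random. Take expectations in that lemma and use independence and Lemma \ref{lem:potential}. This gives
\begin{equation}\label{eq:master}
\Prob(\mathcal E)\leq C^m\max_{|I|\leq n-2}r^{-(n-1-|I|)}\prod_{i\in I}a_i\prod_{i\notin I}\sup_\Omega\E w_i.
\end{equation}

For (1), Lemma \ref{lem:point} bounds the maximum by $\max_{j\leq n-2}T_j$, where
\[ T_j:=(c_0\eps)^{m-j}r^{-(n-1-j)}a_1\cdots a_j. \]
Our claim is that $\Prob(\mathcal E)\leq C^mT_{n-2}$. If $n=2$, or if $c_0\eps/r\leq a_{n-2}$, then $T_{n-2}$ is the largest $T_j$ and we are done. Otherwise $c_0\eps/r>a_{n-1}$, so $T_{n-2}\geq(c_0\eps)^{k-1}a_1\cdots a_{n-1}$. The claim then follows from Lemma \ref{lem:least}.

For (2), put $\gamma:=c_0^2\eps hd/(\sqrt\Lambda\,d_m)$. We must show that $\Prob(\mathcal E)\leq C^n\gamma\,a_1\cdots a_m$, so we may assume $\gamma\leq1$. Since $|\im z|\geq r/2$ on $\Omega$, Lemma \ref{lem:point} gives
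\[ r^{-1}\sup_\Omega\E w_i\leq\frac{2c_0^2\eps^2}{\sqrt{d_i}\,r^2}\leq32\gamma a_i. \]
In \eqref{eq:master} there are exactly $n-1-|I|\geq1$ indices $i\notin I$, and the result follows.
\end{proof}

\subsection{The Main Estimates and Their Consequences}
For $t\geq1$ define
\[ \Psi(t):=(\log(et))^{1/4}\left(\frac{\sqrt{1+\frac mN\log t}}{t}\right)^{k-\frac12}. \]
Since $m\leq N$, we have $\Psi(t)\leq(\log(et))^{k/2}\,t^{-(k-1/2)}$. For fixed $m$, $n$, and degrees, the two sides have the same order.

\begin{thm}\label{thm:main}
There is an absolute constant $C\geq4$ with the following property. Let $n\geq2$ and $m\geq n-1$, and let $P$ satisfy the Sub-Gaussian and Small Ball assumptions. Set
\[ B:=C^m(Kc_0)^k\sqrt{\Lambda^{n-2}\,d\cdot d_1\cdots d_{n-2}}. \]
Then for every $t\geq1$,
\[ \Prob\left(\kt(P)\geq t\sqrt{N/m}\right)\leq B\,\Psi(t). \]
\end{thm}

\begin{proof}
If $d>t^{2k}$ then $B\Psi(t)\geq1$, so assume $d\leq t^{2k}$. Apply Lemma \ref{lem:norms} with $u=k\log t$, and recall that $k\leq m$ and $n\leq2m$. Outside an event of probability $2t^{-k}$, we get $\|P\|_W\leq\eps t\sqrt N$ and $\|P\|_\C\leq h\sqrt m$, where
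\begin{equation}\label{eq:choice}
\eps:=\frac Ct\sqrt{1+\tfrac mN\log t},\qquad h:=C\sqrt{m\log(et)}.
\end{equation}
When these bounds hold, $\kt(P)\geq t\sqrt{N/m}$ implies $L(P)\leq\eps\sqrt m$. Hence
\[ \Prob\left(\kt(P)\geq t\sqrt{N/m}\right)\leq2t^{-k}+C^mc_0^k\,\eps^{k-\frac12}\sqrt{hd}\;a_1\cdots a_{n-2}. \]
For $\eps\leq1$ this is Lemma \ref{lem:L}(1), and for $\eps>1$ it is trivial because $c_0\geq\frac14$. Both terms are at most $\frac12B\Psi(t)$ once the constant in $B$ is large enough.
\end{proof}

\begin{thm}\label{thm:planar}
Suppose in addition that $m=n-1$ and that the Planar Small Ball assumption holds. Then for every $t\geq1$,
\[ \Prob\left(\kt(P)\geq t\sqrt{N/m}\right)\leq C^n(Kc_0)^2\,\frac{d_1}{d_m}\sqrt{\Lambda^{n-2}d_1\cdots d_m}\;\frac{\sqrt{\log(et)\,(1+\frac mN\log t)}}{t}. \]
\end{thm}

\begin{proof}
With $\eps$ and $h$ as in \eqref{eq:choice}, the bound is trivial if $d>t^2$ or $\eps>1$. Otherwise repeat the preceding proof with Lemma \ref{lem:L}(2).
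\end{proof}

\begin{cor}\label{cor:log}
In the setting of Theorem \ref{thm:main}, let $T:=B^{1/(k-1/2)}$. Then
\[ \E\log\kt(P)\leq\log\left(T\sqrt{N/m}\right)+\log\log(eT)+C. \]
\end{cor}

\begin{proof}
We have $T\geq1$ and $B\Psi(t)\leq(T\log(et)/t)^{k-1/2}$. For $t=sT\log(eT)$ with $s\geq1$, we have $\log(et)\leq2\log(eT)\log(es)$. So $\Prob(\kt(P)\geq t\sqrt{N/m})\leq(2\log(es)/s)^{1/2}$. Integrate against $ds/s$.
\end{proof}

Corollary \ref{cor:square} is the case $k=1$ of these three results.

\begin{rem}
Because Centering is not used, the estimates cover smoothed analysis. Let $P=Q+\delta G$ be square, with $Q$ fixed, $\|Q\|_W\leq1$, and $0<\delta\leq1$. Suppose $G$ is Sub-Gaussian with constant $1$ and its one-dimensional marginals have densities at most $c_0$. Then $P$ satisfies our assumptions with constants $3$ and $2c_0/\delta$. So $T$ grows like $\delta^{-2}\log^{n-2}(e/\delta)$ as $\delta\to0$. The corresponding growth in \cite{EPR2} is $\delta^{-(2n-2)}$. \dia
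\end{rem}

\subsection{Optimality of the Estimates}\label{sub:lower}
Let all degrees equal $d$. Let $\cP(t)$ be the supremum of $\Prob(\kt(P)\geq t\sqrt{N/m})$ over all systems satisfying the Centering, Sub-Gaussian, and Small Ball assumptions with $K=4$ and $c_0=2$. The distribution is allowed to depend on $t$. Theorem \ref{thm:main} says that
\[ \cP(t)\leq C^m\,d^{(n-1)/2}\,\Psi(t). \]
For square systems, this bound has content only when $t\geq d^{n-1}$.

\begin{thm}\label{thm:lower}
Let $n\geq2$ and $m\geq n-1$.
\begin{enumerate}
\item For each $d\geq2$ there is $c=c(m,n,d)>0$ such that, for all $t\geq1/c$,
\[ \cP(t)\geq\begin{cases}c\,\Psi(t)&\text{if }m=n-1,\\ c\,(\log t)^{-k}\,\Psi(t)&\text{in all cases.}\end{cases} \]
\item For each $\eta>0$ there is $c=c(m,n,\eta)>0$ such that, for all $d\geq1/c$ and $t\geq d^{n-1+\eta}$,
\[ \cP(t)\geq\begin{cases}c\,d^{(n-1)/2}\,\Psi(t)&\text{if }m=n-1\text{ or }n=2,\\ c\,t^{-\eta}\,d^{(n-1)/2}\,\Psi(t)&\text{in all cases.}\end{cases} \]
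\end{enumerate}
\end{thm}

Corollary \ref{cor:sharp} follows from Assertion (1) and Theorem \ref{thm:main}.

The examples rest on one observation. The square of a random linear form is within $\eps$ of zero at a given point with probability about $\sqrt\eps$. So the Small Ball assumption lets an equation be $\eps$-close to a multiple of such a square with probability about $\sqrt\eps$.

Let $H_d$ be the space of real forms of degree $d$, with the Weyl--Bombieri inner product. This inner product is invariant under orthogonal changes of variables \cite{cond}. Let $G$ and $G'$ be independent standard Gaussian elements of $H_d$.

\begin{lem}\label{lem:mix}
Let $(g_j)$ be a family of symmetric random elements of $H_d$, and let $\mu$ be a measure on the index set. Suppose that for each unit $a\in H_d$:
\begin{itemize}
\item $\langle a,g_j\rangle$ is the sum of a centered Gaussian of variance at most $2$ and a variable bounded by $b$;
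\item $\langle a,g_j\rangle$ has density at most $1/\sigma_j(a)$, where $\int d\mu(j)/\sigma_j(a)\leq\frac12$.
\end{itemize}
Suppose also that the total mass of $\mu$ is at most $\frac12e^{-b^2/8}$. Let $p$ be $g_j$ with $j$ drawn according to $\mu$, and let $p$ be $G$ with the remaining probability. Then $p$ satisfies the Centering, Sub-Gaussian, and Small Ball assumptions with $K=4$ and $c_0=2$.
\end{lem}

\begin{proof}
Symmetry gives Centering. Next, $\Prob(|\langle a,p\rangle|\leq\delta)\leq\delta+2\delta\int d\mu/\sigma_j(a)\leq2\delta$. Finally, $(x+y)^2\leq2x^2+2y^2$ gives $\E\exp(\langle a,p\rangle^2/16)\leq\sqrt{8/7}+\frac12\sqrt2\leq2$, and Markov's Inequality applies.
\end{proof}

In both constructions, $p_1,\ldots,p_{n-2}$ are standard Gaussian and the other $k$ equations are independent copies of such a $p$. We call these $k$ equations {\em special}.

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
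Here $c$ and $C$ may depend on $m,n,d$, and $t$ is large. Put $s:=\sqrt{\log t}$ and $\eps:=c_1s/t$, for a small constant $c_1$. For a linear form $\ell\neq0$, let $\Pi_\ell$ be the orthogonal projection onto $\ell^2H_{d-2}$, and let $\Theta_\ell$ be uniform in the unit ball of that subspace. Set
\[ g_\ell:=s\Theta_\ell+\eps G'. \]
We may take $b=s$ and $\sigma_\ell(a)=c(\eps+s\|\Pi_\ell a\|_W)$ in Lemma \ref{lem:mix}.

Let $\ell$ be uniform in the unit ball of $H_1$. The products $\ell^2f$ span $H_d$. By compactness, for each unit $a$ there are unit $f\in H_{d-2}$ and $\ell_0\in H_1$ with $|\langle a,\ell_0^2f\rangle|\geq c$. On each line parallel to $\ell_0$, the function $\ell\mapsto\langle a,\ell^2f\rangle$ is then a quadratic with leading coefficient at least $c$ in absolute value. Since $|\langle a,\ell^2f\rangle|\leq C\|\Pi_\ell a\|_W$, we get $\Prob(\|\Pi_\ell a\|_W\leq\delta)\leq C\sqrt\delta$. Summing over dyadic $\delta$ gives
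\begin{equation}\label{eq:avg}
\E_\ell\,\frac{\eps}{\eps+s\|\Pi_\ell a\|_W}\leq C\sqrt{\eps/s}.
\end{equation}

If $k=1$, let $\mu$ be $c\sqrt{s\eps}$ times the law of $\ell$. The special equation is then some $g_\ell$ with probability $c\sqrt{s\eps}\geq c\Psi(t)$.

For general $k$, take $M:=\lceil\sqrt{s/\eps}\,\rceil$ independent samples $\ell_j$, and let
\[ S(a):=\sum_{j=1}^M\frac{\eps}{\eps+s\|\Pi_{\ell_j}a\|_W}. \]
The summands are independent and lie in $[0,1]$, so \eqref{eq:avg} gives $\E e^{S(a)}\leq C$. Moving $a$ by $\eps/s$ changes $S(a)$ by a factor of at most $2$. A union bound over an $(\eps/s)$-net thus yields a sample with $\sup_aS(a)\leq C\log t$. Fix this sample, and give each $\ell_j$ the mass $q:=c\eps/\log t$. All special equations then select the same form with probability $Mq^k\geq c(\log t)^{-k}\Psi(t)$.

In both cases the total mass of $\mu$ is $O(s/\sqrt t)$, while $e^{b^2/8}=t^{1/8}$. So Lemma \ref{lem:mix} applies. Condition on the special equations selecting a common $\ell$. With probability at least $c$, both of the following occur.
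\begin{itemize}
\item The forms $p_1,\ldots,p_{n-2}$ have a common zero $x\in S^{n-1}$ with $\ell(x)=0$. Indeed, having a nondegenerate real zero on this hyperplane is a nonempty open condition, and its probability does not depend on $\ell$.
\item Each special equation has $\|\Theta_\ell\|_W\geq\frac12$ and $\|G'\|_W\leq C$.
\end{itemize}
Choose a unit $y\perp x$ orthogonal to the gradients of $p_1,\ldots,p_{n-2}$ at $x$. Each $\Theta_\ell$ vanishes at $x$ together with its gradient, so $L(P)\leq C\eps$. Also $\|P\|_W\geq s/4$. Hence $\kt(P)\geq t\sqrt{N/m}$ if $c_1$ is small.
\end{proof}

To gain the factor $d^{(n-1)/2}$, we make the special equations degenerate only on a small patch, and use many patches.

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Here $c$ and $C$ may depend on $m,n,\eta$, and $d$ is large; hence so is $t$. Let $\nu:=\eta/(4(n-1+\eta))$, so that $d^{(n-1)/2}\leq t^{1/2-2\nu}$. Fix an integer $J\geq3$ with $(n-2)/(J-1)\leq\nu/2$. Set
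\[ s:=c_1\sqrt{\log t},\qquad\eps:=\frac{c_2}t\sqrt{1+s^2/N}, \]
where the small constants $c_1,c_2$ are chosen below. We may assume $s\geq1$.

\smallskip\noindent{\em Step 1: Charts.}
Choose a set $V\subset S^{n-1}$ of order $d^{(n-1)/2}$ points, spanning lines at mutual angles at least $3/\sqrt d$. For $v\in V$, fix orthonormal coordinates $Y=(Y_1,\ldots,Y_{n-1})$ on $v^\perp$. Identify $f\in H_d$ with the polynomial $f(v+Y/\sqrt d)=\sum_\beta f_\beta Y^\beta$, which we write as $f(Y)$. Then
\[ \|f\|_W^2=\sum_{|\beta|\leq d}\frac{f_\beta^2}{\lambda_\beta^2},\qquad\lambda_\beta^2:=\frac{d!}{(d-|\beta|)!\,\beta!\,d^{|\beta|}}\leq\frac1{\beta!}. \]
Here $\lambda_\beta=1$ for $|\beta|\leq1$, and $\lambda_\beta\geq c$ for $|\beta|\leq2J$. So on polynomials of degree at most $2J$ in $Y$, the norm $\|\cdot\|_W$ is equivalent to the coefficient norm, uniformly in $d$.

Put $\|f\|_*:=\sum_\beta3^{|\beta|}|f_\beta|$. Up to a constant, this bounds all derivatives of order at most $J$ on $[-1,2]^{n-1}$. We have $\|f\|_*\leq C\|f\|_W$, and $\E\|\Pi G\|_*\leq C$ for every orthogonal projection $\Pi$.

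For $Y\in[-1,2]^{n-1}$ and a unit vector $\xi\in v^\perp$, we have
\begin{equation}\label{eq:chart}
L(P)\leq C\big(|P(Y)|+|D_YP(Y)\xi|\big).
\end{equation}
To see this, let $x$ be the normalization of $v+Y/\sqrt d$, and let $y$ be the normalized projection of $\xi$ to $x^\perp$. Then use $|\langle\xi,x\rangle|\leq C/\sqrt d$ and Euler's identity $DP(x)x=d\,P(x)$.

For unit $a\in H_d$, let $m_v(a):=\max_{|\beta|<J}|\langle a,Y^\beta\rangle|$, computed in the chart at $v$. We claim that
\begin{equation}\label{eq:bessel}
\sum_{v\in V}m_v(a)^2\leq C.
\end{equation}
Indeed, integrating monomials gives
\[ \|a\|_W^2=\frac{(d+n-1)!}{d!\,(\pi d)^{n-1}}\int_{\C^{n-1}}|a(Y)|^2\Big(1+\frac{|Y|^2}d\Big)^{-d-n}dY. \]
This is the chart expression of the integral of $|a(z)|^2/|z|^{2d}$ over $\mathbb P^{n-1}_\C$, against a multiple of the Fubini--Study volume. The balls $\{|Y|<1\}$ for different $v$ are disjoint in $\mathbb P^{n-1}_\C$. Monomials are orthogonal on each ball, so the ball at $v$ contributes at least $c\,m_v(a)^2$. This proves \eqref{eq:bessel}.

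\smallskip\noindent{\em Step 2: The distribution.}
The indices are pairs $(v,\zeta)$, where $v\in V$ and $\zeta$ lies in the grid
\[ [0,1]^{n-1}\cap\left(\sqrt{\eps/s}\,\Z\times(\eps^{1/J}\Z)^{n-2}\right). \]
Their number $M$ has order $d^{(n-1)/2}\sqrt{s/\eps}\;\eps^{-(n-2)/J}$. By our choice of $J$, we have $M\eps\leq t^{-\nu}$ for large $t$.

Let $\Pi_{v,\zeta}$ be the orthogonal projection onto the polynomials whose derivatives of order less than $J$ vanish at $Y=\zeta$. With independent $\theta_\beta$ uniform on $[-1,1]$, set
\[ g_{v,\zeta}:=R+s\,(Y_1-\zeta_1)^2\,\Theta+\eps G',\qquad R:=\Pi_{v,\zeta}G,\qquad\Theta:=\sum_{|\beta|<J}\theta_\beta Y^\beta. \]
The density of an independent sum is bounded by the supremum of the density of any summand. So in Lemma \ref{lem:mix} we may take $b=Cs$ and
\[ \sigma_{v,\zeta}(a):=\max\Big\{\eps,\ \|\Pi_{v,\zeta}a\|_W,\ s\max_{|\beta|<J}|\langle a,(Y_1-\zeta_1)^2Y^\beta\rangle|\Big\}. \]
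We claim that for every unit $a$,
\begin{equation}\label{eq:sum}
\sum_{v,\zeta}\frac\eps{\sigma_{v,\zeta}(a)}\leq C.
\end{equation}

Let $a'$ be the Taylor polynomial of $a$ at $\zeta$ of degree less than $J$. Its coefficients are bounded by $C$, and $a-a'$ lies in the range of $\Pi_{v,\zeta}$. Hence
\[ 1=\langle a,a-a'\rangle+\langle a,a'\rangle\leq C\|\Pi_{v,\zeta}a\|_W+Cm_v(a). \]
So there is a constant $c'>0$ such that $m_v(a)\leq c'$ forces $\sigma_{v,\zeta}(a)\geq c'$ for all $\zeta$. Such $v$ contribute at most $M\eps/c'\leq C$ to \eqref{eq:sum}.

By \eqref{eq:bessel}, at most $C$ points $v$ remain. For each, choose $|\beta|<J$ with $|\langle a,Y^\beta\rangle|>c'$, and define
\[ \phi_1(\zeta_1):=\langle a,(Y_1-\zeta_1)^2Y^\beta\rangle,\qquad\phi_i(\zeta_i):=\langle a,(Y_i-\zeta_i)^JY^\beta\rangle\quad(2\leq i\leq n-1). \]
These are univariate polynomials of degrees $2$ and $J$, with leading coefficients exceeding $c'$ in absolute value. If $\sigma_{v,\zeta}(a)\leq2^l\eps$, then $|\phi_1(\zeta_1)|\leq2^l\eps/s$. Also $|\phi_i(\zeta_i)|\leq C2^l\eps$ for $i\geq2$, because $(Y_i-\zeta_i)^JY^\beta$ lies in the range of $\Pi_{v,\zeta}$. So $\zeta_1$ is within $C2^{l/2}$ grid steps of a complex root of $\phi_1$, and each other $\zeta_i$ is within $C2^{l/J}$ grid steps of a complex root of $\phi_i$. The contribution of $v$ is therefore at most
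\[ C\sum_{l\geq0}2^{-l}\,2^{l/2}\,2^{l(n-2)/J}\leq C. \]
This proves \eqref{eq:sum}.

Give each index the mass $q:=c\eps$. If $c_1$ is small, then $Mq\,e^{b^2/8}\leq\frac12$, so Lemma \ref{lem:mix} applies. All special equations select the same index with probability $Mq^k$. We condition on this index being $(v,\zeta)$.

\smallskip\noindent{\em Step 3: The Gaussian equations meet the patch.}
Let $\rho:=\eps^{1/J}$ if $k=1$, and $\rho:=\eps^{1/(J-1)}$ if $k\geq2$. Put $F:=(p_1,\ldots,p_{n-2})$. We use a barrier argument in the style of \cite{NS}.

With probability at least $c$, the derivative $D_YF$ is within $\frac14$, in operator norm, of the projection $Y\mapsto(Y_2,\ldots,Y_{n-1})$ throughout $[-1,2]^{n-1}$. To see this, note that the terms of degree above a large constant have small $\|\cdot\|_*$ norm with probability at least $\frac12$. The boundedly many other nonconstant coefficients are independent of these terms, and lie near the required values with probability at least $c$.

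This event does not involve the standard Gaussian vector $F(0)$, and on it $|F(\zeta)-F(0)|\leq C$. So with probability at least $c\rho^{n-2}$ we have, in addition, $|F(\zeta)|\leq\rho$. The Contraction Principle and the Implicit Function Theorem then give a smooth curve $\gamma(u)$, $|u|\leq\rho$, with
\[ F(\gamma(u))=0,\qquad\gamma_1(u)=\zeta_1+u,\qquad|\gamma(u)-\zeta|\leq3\rho. \]
When $n=2$, simply take $\gamma(u)=\zeta_1+u$.

\smallskip\noindent{\em Step 4: The condition number is large.}
Independently of $F$, with probability at least $c$ every special equation satisfies
\[ \|R\|_*\leq C,\qquad\|G'\|_*\leq C,\qquad\|R\|_W^2\geq cN,\qquad|\Theta(\zeta)|\geq\tfrac12. \]
Here we use that $\Pi_{v,\zeta}$ has bounded corank. These conditions are unchanged by the sign flips $\Theta\to-\Theta$ and $G'\to-G'$. By the Parallelogram Law, at least one of the four sign choices gives $\|g_{v,\zeta}\|_W^2\geq c(N+s^2)$. So, at the cost of a factor $\frac14$ in probability, we may also assume $\|P\|_W^2\geq c(N+s^2)$.

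Along $\gamma$ we have $|R|\leq C\rho^J$ and $|D_YR|\leq C\rho^{J-1}$. We now apply \eqref{eq:chart} at a suitable point of $\gamma$, with $\xi$ the unit tangent there. Note that $F$ and $D_YF\,\xi$ vanish at every such point.

If $k\geq2$, use $\gamma(0)$. There $(Y_1-\zeta_1)^2\Theta$ and its gradient vanish, and $\rho^{J-1}=\eps$. So $L(P)\leq C\eps$.

If $k=1$, we have $|R(\gamma(u))|\leq C_*\eps$ for a constant $C_*$. Since $\rho$ is small, $\Theta$ has constant sign along $\gamma$; say $\Theta\geq\frac14$. Let
\[ \phi(u):=R(\gamma(u))+su^2\Theta(\gamma(u)),\qquad u_0:=\sqrt{12C_*\eps/s}. \]
Then $u_0\leq\rho$ for large $t$, because $J\geq3$. We have $\phi\geq-C_*\eps$, $\phi(0)\leq C_*\eps$, and $\phi(\pm u_0)\geq2C_*\eps$. So $\phi$ has an interior minimum $u_*$ on $[-u_0,u_0]$, where $\phi'(u_*)=0$ and $|\phi(u_*)|\leq C_*\eps$. Using $\gamma(u_*)$, we again get $L(P)\leq C\eps$.

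In both cases $\kt(P)\geq c\sqrt{N+s^2}/\eps$, with $c$ independent of $c_2$. This exceeds $t\sqrt{N/m}$ once $c_2$ is small. Therefore
\[ \cP(t)\geq c\,Mq^k\rho^{n-2}\geq c\,d^{(n-1)/2}\sqrt s\,\eps^{k-\frac12}\big(\rho\,\eps^{-1/J}\big)^{n-2}\geq c\,d^{(n-1)/2}\,\Psi(t)\big(\rho\,\eps^{-1/J}\big)^{n-2}. \]
The last factor equals $1$ if $k=1$ or $n=2$. Otherwise it equals $\eps^{(n-2)/(J(J-1))}\geq ct^{-\eta}$.
\end{proof}

\begin{rem}
For square systems of equal degrees, Theorems \ref{thm:main} and \ref{thm:lower} determine $\cP(t)$ up to a factor independent of both $d$ and $t$, for large $d$ and all $t\geq d^{n-1+\eta}$. For $m\geq n\geq3$ they determine the exponent of $t$, but leave a gap of $(\log t)^k$ at fixed degree. We make no optimality claim for the factor $C^m$, for the dependence on $Kc_0$, or for unequal degrees. \dia
\end{rem}

\end{document}
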